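\documentclass[12pt,a4paper,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\tx}{\mathtt x}
\newcommand{\ty}{\mathtt y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short proof of the interlacement limit for random walks on discrete cylinders with large bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_N$ be a large finite weighted graph, and run a random walk on $G_N\times\Z$ for a time of order $|G_N|^2$. Windisch \cite{W10} proved that the sets left vacant near finitely many distant points converge jointly to vacant sets of random interlacements, at levels given by Brownian local times. We give a short proof of this theorem under its original hypotheses. In place of a decomposition of the walk into excursions, we evaluate one expected occupation time in two ways. The argument also gives the asymptotic probability of avoiding a finite set conditionally on the whole vertical trajectory of the continuous-time walk.
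\end{abstract}

\section{Introduction}

Random interlacements were introduced by Sznitman \cite{S10}, who showed in \cite{S09} that they describe the trace of simple random walk on $(\Z/N\Z)^d\times\Z$, $d\ge2$, near a given point at times of order $N^{2d}$. Windisch \cite{W10} replaced the torus by a general sequence of finite weighted graphs, including boxes, Sierpinski graphs and trees. The limits are then the interlacements on transient weighted graphs constructed by Teixeira \cite{T09}. The aim of this article is to give a simpler proof of the main theorem of \cite{W10}.

\vspace{2mm}

Let us fix the setting. All graphs are connected and carry symmetric weights $w_{y,y'}$, positive exactly on the edges. We put $w_y=\sum_{y'}w_{y,y'}$, and the random walk steps from $y$ to $y'$ with probability $w_{y,y'}/w_y$. Graph distances and closed balls are written $d(\cdot,\cdot)$ and $B(y,r)$. An isomorphism between two sets of vertices is a bijection that preserves the weights $w_{y,y'}$. In a product with $\Z$, horizontal edges keep their weights and vertical edges receive weight $1/2$.

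Let $G_N$, $N\ge1$, be finite weighted graphs, and write $n=|G_N|$ throughout. Under $P$, the random walk $(X_k)_{k\ge0}$ on $G_N\times\Z$ starts uniformly on $G_N\times\{0\}$. We observe it near $M$ points $x_m=(y_m,z_m)$, $1\le m\le M$, which depend on $N$. For some $r_N\to\infty$, the ball $B(y_m,r_N)$ is assumed to be mapped by an isomorphism $\phi_m$ onto the ball $B(o_m,r_N)$ of a fixed infinite weighted graph $\G_m$, with $\phi_m(y_m)=o_m$ fixed. Set $\Phi_m(y,z)=(\phi_m(y),z-z_m)$, and choose any radii $\mathsf r_N\le r_N$ tending to infinity. The vacant configuration near $x_m$ and the local time at height $z$ after $k$ steps are
\begin{align}
\omega^{m,N}_k(\tx)&=\one\{X_l\ne\Phi_m^{-1}(\tx)\text{ for }0\le l\le k\},\qquad \tx\in B(o_m,\mathsf r_N)\times\Z,\label{def:pic}\\
L^z_k&=\sum_{0\le l<k}\one\{X_l\in G_N\times\{z\}\},\label{def:L}
\end{align}
with $\omega^{m,N}_k=0$ on the rest of $\G_m\times\Z$.

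If $\G_m\times\Z$ is transient, the vacant set of random interlacements at level $u\ge0$ has the law $\mathbb Q^m_u$ on $\{0,1\}^{\G_m\times\Z}$ determined by
\begin{equation}\label{def:int}
\mathbb Q^m_u[\omega=1\text{ on }\V]=\exp\{-u\operatorname{cap}^m(\V)\},\qquad \V\subset\G_m\times\Z\text{ finite},
\end{equation}
see \cite{T09}; the capacity is recalled in \eqref{def:cap}. Let $L(v,t)$ be the jointly continuous local time of standard Brownian motion under the Wiener measure $W$. The hypotheses \ref{A1}--\ref{A10} below are those of \cite{W10} and are listed in Section~\ref{sec:not}.

\begin{theorem}[{\cite[Theorem 1.1]{W10}}]\label{thm:d}
Suppose that \textup{\ref{A1}--\ref{A10}} hold, so that in particular $z_m/n\to v_m\in\mathbb R$, and that
\begin{equation}\label{beta}
\beta_N:=\frac1n\sum_{y\in G_N}w_y\longrightarrow\beta>0.
\end{equation}
Then each $\G_m\times\Z$ is transient. For $\alpha>0$ and $k_N=\lfloor\alpha n^2\rfloor$, the vector
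\[
\bigl(\omega^{1,N}_{k_N},\dots,\omega^{M,N}_{k_N},\ L^{z_1}_{k_N}/n,\dots,L^{z_M}_{k_N}/n\bigr)
\]
converges in law under $P$, for the product topology, to $(\omega_1,\dots,\omega_M,U_1,\dots,U_M)$. Here $(U_m)_m$ has the law of $\bigl((1+\beta)L(v_m,\alpha/(1+\beta))\bigr)_m$ under $W$, and the conditional law of $(\omega_m)_m$ given $(U_m)_m$ is $\bigotimes_m\mathbb Q^m_{U_m/(1+\beta)}$.
\end{theorem}

\begin{remark}
Our proof does not use \ref{A8}. The other hypotheses among \ref{A6}--\ref{A10} serve only to obtain the on-diagonal estimate of Lemma~\ref{lem:ret}.
\end{remark}

The proof in \cite{W10}, which is the only one we know in this generality, follows the scheme of \cite{S09}. It builds inhomogeneous grids on $\Z$ and cuts the walk into the associated excursions. It then replaces these by conditionally independent excursions, estimates their hitting probabilities through relative capacities, and uses \cite[Proposition 2.1]{S09} to convert numbers of excursions into elapsed time and local time. The couplings with interlacements obtained for toral bases in \cite{S09b} and \cite{B11} also rest on excursions. For walks on finite graphs, where no Brownian local time enters the level, local limits of this kind are proved in \cite{W08} and \cite{D24}.

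\vspace{2mm}

Our argument needs none of these steps. In continuous time the walk is a pair $\sX=(\sY,\sZ)$ of independent processes. Let $V$ be a finite set near the points $x_m$, let $\sH$ be its entrance time, and let $e$ be the function on $V$ given by the equilibrium measures in the limit graphs. We look at the integral of $e(\sX_t)$ up to time $\sH+\tau$, where $\tau$ is slightly longer than the mixing time of $\sY$. Whether $t<\sH+\tau$ is decided at time $t-\tau$, so under the expectation we may average $e(\sX_t)$ over the base. This turns the integral into a combination $A$ of local times of $\sZ$. On the other hand, nothing is collected before $\sH$, and the last-exit decomposition shows that the mean amount collected afterwards is close to $1$, wherever $V$ is entered. Comparing the two evaluations, with a suitable weight in the integral, gives
\[
P[\sH>T\mid\sZ]-e^{-A_T}\longrightarrow0\quad\text{in }L^1,\qquad T=\alpha n^2.
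\]
This is Theorem~\ref{thm:c}, a conditional form of \cite[Theorem 5.1]{W10}.

\vspace{2mm}

Several ideas come from earlier work. Finding a hitting rate from the mean occupation time of a cluster of visits is the principle of Aldous's clumping heuristic \cite{A89}. The process $A$ acts as an approximate compensator of $\sH$, as in Brown's approach to Poisson and Cox limits \cite{B78,B81}. From \cite{W10} we keep the passage to continuous time and the monotonicity argument leading back to discrete time. Lemma~\ref{lem:ret} adapts the way \ref{A9} and \ref{A10} are used there, and Lemma~\ref{lem:jump} condenses the second moment estimates of \cite[Section 6]{W10}. No result of \cite{S09} or \cite{W10} is assumed. Besides basic facts on Markov chains, martingales and weak convergence, we use only the local central limit theorem on $\Z$ and Kac's formula for the moments of Brownian local time.

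\vspace{2mm}

Section~\ref{sec:not} contains the notation and the hypotheses, and Section~\ref{sec:aux} two auxiliary lemmas. The main argument is in Section~\ref{sec:c}. Section~\ref{sec:jump} compares the discrete and continuous clocks, and Section~\ref{sec:d} completes the proof of Theorem~\ref{thm:d}. Section~\ref{sec:ex} treats an example.

We write $c$ for a positive constant whose value may vary. It may depend on the data in the hypotheses, on $\alpha$, and on the fixed vertices or finite subsets of $\G_m\times\Z$ under consideration, but never on $N$ or on the cutoff $R$ used below.

\section{Notation and assumptions}\label{sec:not}

For a set $C$ of vertices, $\partial C$ consists of the vertices outside $C$ adjacent to $C$, and $\bar C=C\cup\partial C$. Thus $\partial(C^c)$ is the inner boundary of $C$. On a weighted graph $\mathcal G$, the continuous-time walk jumps from $y$ to $y'$ at rate $w_{y,y'}$. Its transition probabilities $q^{\mathcal G}_t$ are symmetric. Its jump chain is the discrete-time walk, whose $k$-step transition probabilities we denote by $p^{\mathcal G}_k$.

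On a cylinder, the continuous-time walk is $\sX=(\sY,\sZ)$, where $\sY$ is the continuous-time walk on the base and $\sZ$ is an independent simple random walk on $\Z$ with jump rate $1$. We realize $X$ as the jump chain of $\sX$. Then $\sX_t=X_{\eta_t}$, where $\eta_t$ is the number of jumps up to time $t$. We write $P_x$ and $\mathbb P^m_\tx$ for the laws of the walks started at $x\in G_N\times\Z$ and $\tx\in\G_m\times\Z$. The entrance times of $X$ and $\sX$ in a set $V$ are $H_V$ and $\sH_V$, and
\[
\sL^z_t=\int_0^t\one\{\sZ_s=z\}\,ds.
\]
Under $P$, the process $\sY$ is stationary with uniform marginals. Its spectral gap $\lambda_N$ is the smallest non-zero eigenvalue of minus its generator. The equilibrium measure and the capacity of a finite set $\V\subset\G_m\times\Z$ are
\begin{equation}\label{def:cap}
e_\V(\tx)=\one_\V(\tx)\,w_\tx\,\mathbb P^m_\tx[X_k\notin\V\text{ for all }k\ge1],\qquad \operatorname{cap}^m(\V)=\sum_{\tx\in\V}e_\V(\tx).
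\end{equation}

Here are the hypotheses of \cite{W10}. They involve a fixed $\epsilon\in(0,1)$ and constants $0<c_0\le c_1$, and are required for every $m$. The first five are
\begin{align}
&c_0\le w_y\le c_1\text{ for all }N\text{ and }y\in G_N,\tag{A1}\label{A1}\\
&\lambda_N^{-1}\le n^{2-\epsilon},\tag{A2}\label{A2}\\
&d(x_m,x_{m'})\to\infty\text{ for }m'\ne m,\tag{A3}\label{A3}\\
&z_m/n\to v_m\in\mathbb R,\tag{A4}\label{A4}\\
&\phi_m:B(y_m,r_N)\to B(o_m,r_N)\text{ is an isomorphism, }\phi_m(y_m)=o_m,\ r_N\to\infty.\tag{A5}\label{A5}
\end{align}
The others concern fixed infinite weighted graphs $\hat\G_m$, and sets $C_m\subseteq G_N$ and $\mathbb C_m\subset\hat\G_m$ that depend on $N$:
\begin{align}
&B(y_m,r_N)\subseteq C_m,\tag{A6}\label{A6}\\
&\text{some isomorphism }\psi_m:\bar C_m\to\bar{\mathbb C}_m\text{ maps }\partial C_m\text{ onto }\partial\mathbb C_m,\tag{A7}\label{A7}\\
&C_m\text{ and }C_{m'}\text{ are equal or disjoint if }v_m=v_{m'},\tag{A8}\label{A8}\\
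&\lim_{k\to\infty}k^{\frac12+\epsilon}\,\sup_N\,\sup_{\ty_0\in\hat\G_m}\,\sup_{\ty\in B(\psi_m(y_m),\rho)}p^{\hat\G_m}_k(\ty_0,\ty)=0\quad\text{for all }\rho>0,\tag{A9}\label{A9}\\
&\lim_N\sup_{x_0\in\partial(C_m^c)\times\Z}P_{x_0}\bigl[H_{\Phi_m^{-1}(\tx)}<\lambda_N^{-1}n^\epsilon\bigr]=0\quad\text{for all }\tx\in\G_m\times\Z.\tag{A10}\label{A10}
\end{align}
They are in force until the end of Section~\ref{sec:d}.

\vspace{2mm}

We collect some standard facts. The spectral theorem gives, for $y,y'\in G_N$ and $f:G_N\to\mathbb R$,
\begin{equation}\label{mix}
\Bigl|q^{G_N}_t(y,y')-\frac1n\Bigr|\le e^{-\lambda_Nt},\qquad \bigl|\operatorname{cov}_P\bigl(f(\sY_s),f(\sY_{s+t})\bigr)\bigr|\le e^{-\lambda_Nt}\,\|f\|_\infty^2.
\end{equation}
By \ref{A5} we have $n\to\infty$. Taking the indicator of a vertex as a test function shows that $\lambda_N\le2c_1$. Together with \ref{A2}, this implies that
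\begin{equation}\label{tau}
\tau:=\lambda_N^{-1}n^{\epsilon/2}\quad\text{satisfies}\quad\tau\to\infty,\qquad\sqrt\tau/n\to0,\qquad ne^{-\lambda_N\tau}\to0.
\end{equation}
Let $g_t(u)=(2\pi t)^{-1/2}e^{-u^2/2t}$. The local central limit theorem \cite[Chapter 2]{LL10} states that $\sqrt t\,\sup_z|q^\Z_t(0,z)-g_t(z)|\to0$ as $t\to\infty$. In particular, for all $t>0$, $z$, $z'$ and $x$,
\begin{equation}\label{zk}
q^\Z_t(z,z')\le c/\sqrt t\qquad\text{and}\qquad E_x[\sL^z_t]\le c\sqrt t.
\end{equation}
Finally, fix $\tx\in\G_m\times\Z$, $\tx'\in\G_{m'}\times\Z$ and $t\ge0$. Then
\begin{equation}\label{local}
\lim_NP_{\Phi_m^{-1}(\tx)}\bigl[\sX_t=\Phi_{m'}^{-1}(\tx')\bigr]=
\begin{cases}\mathbb P^m_\tx[\sX_t=\tx']&\text{if }m'=m,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the mean of $\eta_t$ is at most $(1+c_1)t$. For any fixed $k$ and large $N$, the two walks can be coupled by \ref{A5} to correspond under $\Phi_m$ up to their $k$-th jump, and by \ref{A3} more than $k$ jumps are needed to reach $\Phi_{m'}^{-1}(\tx')$ if $m'\ne m$.

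\section{Auxiliary results on returns and local times}\label{sec:aux}

The first lemma says that, up to time $\tau$, late returns to a vertex near $x_m$ contribute little.

\begin{lemma}\label{lem:ret}
Fix $\tx\in\G_m\times\Z$ and put $x=\Phi_m^{-1}(\tx)$. For all $R\ge1$,
\begin{equation}\label{ret}
\limsup_N\int_R^\tau P_x[\sX_t=x]\,dt\le cR^{-\epsilon/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $x=(y,z)$, and let $S$ be the entrance time of $\sY$ in $\partial(C_m^c)$. We first consider returns before $S$. Let $0=\sigma_0<\sigma_1<\cdots$ be the jump times of $\sY$, and $Y_k=\sY_{\sigma_k}$. For large $N$, \ref{A5}--\ref{A7} show that $y\in C_m$ and that $\psi_m(y)$ is within bounded distance of $\psi_m(y_m)$. Until time $S$ the walk $\sY$ stays in $C_m$, where $\psi_m$ preserves the transition probabilities. Hence \ref{A9} gives
\[
P_x[Y_k=y,\ \sigma_k<S]\le p^{\hat\G_m}_k(\psi_m(y),\psi_m(y))\le ck^{-\frac12-\epsilon},\qquad k\ge1.
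\]
The event on the left depends only on the chain $Y$. Given $Y$, the holding times are independent exponential variables with rates in $[c_0,c_1]$, so $c_1\sigma_k$ stochastically dominates a $\mathrm{Gamma}(k,1)$ variable. With $\gamma=(1-\epsilon)/2$, it follows that
\[
E_x\Bigl[\int_{\sigma_k}^{\sigma_{k+1}}t^{-\gamma}dt\Bigm|Y\Bigr]\le\frac{c_1^\gamma}{c_0}\,\frac{\Gamma(k-\gamma)}{\Gamma(k)}\le ck^{-\gamma},\qquad k\ge1.
\]
For $k=0$ the left-hand side is at most $c$. Since $q^\Z_t(z,z)\le cR^{-\epsilon/2}t^{-\gamma}$ for $t\ge R$, independence of $\sY$ and $\sZ$ yields
\begin{align}
\int_R^\infty P_x[\sX_t=x,\ t<S]\,dt&\le cR^{-\epsilon/2}\int_0^\infty P_x[\sY_t=y,\ t<S]\,t^{-\gamma}dt\label{before}\\
&\le cR^{-\epsilon/2}\Bigl(1+\sum_{k\ge1}k^{-1-\epsilon/2}\Bigr)\le cR^{-\epsilon/2}.\nonumber
\end{align}

For the returns after $S$, let $\delta_N$ be the supremum of $P_{x_0}[\sH_x\le\tau]$ over $x_0\in\partial(C_m^c)\times\Z$. Markov's inequality gives $P_{x_0}[\eta_\tau\ge\lambda_N^{-1}n^\epsilon]\le(1+c_1)n^{-\epsilon/2}$, so $\delta_N\to0$ by \ref{A10}. Denote the integral in \eqref{ret} by $I(R)$. By \eqref{before} and the strong Markov property, applied at $S$ and at the next visit to $x$,
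\[
I(R)\le cR^{-\epsilon/2}+\delta_NI(0).
\]
As $I(0)\le1+I(1)<\infty$, the case $R=1$ shows that $I(0)$ stays bounded as $N\to\infty$. The same inequality now gives \eqref{ret}.
\end{proof}

By \eqref{local} and Fatou's lemma, \eqref{ret} implies $\int_1^\infty\mathbb P^m_\tx[\sX_t=\tx]\,dt<\infty$. Thus $\G_m\times\Z$ is transient. A walk started in a finite set $\V\subset\G_m\times\Z$ therefore visits it for a last time. Since the mean holding time at $\tx'$ is $1/w_{\tx'}$, summing over the time and place of that visit gives, for $\tx\in\V$,
\begin{equation}\label{last}
\int_0^\infty\mathbb E^m_\tx[e_\V(\sX_t)]\,dt=\sum_{k\ge0}\sum_{\tx'\in\V}\mathbb P^m_\tx[X_k=\tx']\,\frac{e_\V(\tx')}{w_{\tx'}}=1.
\end{equation}

The second lemma is the classical convergence of local times on $\Z$.

\begin{lemma}\label{lem:loc}
Let $a_1,\dots,a_j$ be integers depending on $N$, with $a_i/n\to u_i\in\mathbb R$. For $\alpha>0$, the vector $(\sL^{a_i}_{\alpha n^2}/n)_{i\le j}$ converges in law under $P$ to $(L(u_i,\alpha))_{i\le j}$.
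\end{lemma}

\begin{proof}
By the Markov property,
\[
E\Bigl[\prod_{i=1}^j\frac{\sL^{a_i}_{\alpha n^2}}n\Bigr]=\sum_\pi\int_{0<t_1<\dots<t_j<\alpha}\ \prod_{i=1}^jn\,q^\Z_{n^2(t_i-t_{i-1})}(a_{\pi(i-1)},a_{\pi(i)})\,dt_1\cdots dt_j,
\]
where $\pi$ runs over the permutations of $\{1,\dots,j\}$, and $t_0=a_{\pi(0)}=u_{\pi(0)}=0$. The $i$-th factor tends to $g_{t_i-t_{i-1}}(u_{\pi(i)}-u_{\pi(i-1)})$ and is bounded by $c(t_i-t_{i-1})^{-1/2}$. So the sum converges to the same expression with these Gaussian factors, which is Kac's formula for $E^W[\prod_iL(u_i,\alpha)]$, see \cite{FP99}. Since the $a_i$ may be repeated, all mixed moments converge. The limiting moments of order $j$ are at most $j!\,c^j$, so they determine the law.
\end{proof}

\section{Proof of the continuous-time result}\label{sec:c}

Fix $\alpha>0$ and finite sets $\V_m\subset\G_m\times\Z$, and put $T=\alpha n^2$. For large $N$ the sets $V_m=\Phi_m^{-1}(\V_m)$ are well defined and disjoint. Let $V$ be their union. Define $e=e_{\V_m}\circ\Phi_m$ on $V_m$ and $e=0$ outside $V$, and set
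\begin{equation}\label{def:A}
A_t=\frac1n\sum_{(y,z)\in V}e(y,z)\,\sL^z_t=\int_0^t\bar e(\sZ_s)\,ds,\qquad\text{where }\bar e(z)=\frac1n\sum_{y\in G_N}e(y,z).
\end{equation}
Note that $\bar e\le c/n$, and that $E[A_T]\le c$ by \eqref{zk}.

\begin{theorem}\label{thm:c}
With the above notation,
\begin{equation}\label{cond}
\lim_NE\Bigl[\bigl|P[\sH_V>T\mid\sZ]-e^{-A_T}\bigr|\Bigr]=0.
\end{equation}
Consequently, for $\theta_1,\dots,\theta_M\ge0$,
\begin{equation}\label{lapc}
\lim_NE\Bigl[\one_{\{\sH_V>T\}}\,e^{-\sum_m\theta_m\sL^{z_m}_T/n}\Bigr]=E^W\Bigl[e^{-\sum_m(\operatorname{cap}^m(\V_m)+\theta_m)L(v_m,\alpha)}\Bigr].
\end{equation}
\end{theorem}

\begin{proof}
For \eqref{cond} we may assume $V\ne\emptyset$. Then $\sH=\sH_V$ is almost surely finite, as $G_N\times\Z$ is recurrent. Let $\xi$ be the sign of $P[\sH>T\mid\sZ]-e^{-A_T}$, and put
\[
K_t=\xi\exp\{A_{t\wedge T}-A_T\}.
\]
The process $K$ is a function of the path $\sZ$, with $|K_t|\le1$ and $|K_t-K_s|\le c|t-s|/n$. Integrating the exponential gives the pathwise identity
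\begin{equation}\label{key}
\xi\bigl(\one_{\{\sH>T\}}-e^{-A_T}\bigr)=\int_0^{T\wedge\sH}K_t\,dA_t-\one_{\{\sH\le T\}}K_\sH.
\end{equation}
The mean of the left-hand side is the expectation in \eqref{cond}. The next two lemmas compare the mean of each term on the right with the same number,
\[
J=E\Bigl[\int_0^{T\wedge(\sH+\tau)}K_t\,e(\sX_t)\,dt\Bigr].
\]

\begin{lemma}\label{lem:one}
As $N\to\infty$, $\ J-E\bigl[\int_0^{T\wedge\sH}K_t\,dA_t\bigr]\to0$.
\end{lemma}

\begin{lemma}\label{lem:two}
As $N\to\infty$, $\ J-E[K_\sH;\,\sH\le T]\to0$.
\end{lemma}

With \eqref{key}, they prove \eqref{cond}. Since the local times are functions of $\sZ$, we may then replace $\one_{\{\sH_V>T\}}$ by $e^{-A_T}$ in \eqref{lapc}. The height of each point of $V_m$, divided by $n$, tends to $v_m$. The values of $e$ on $V_m$ do not depend on $N$ and add up to $\operatorname{cap}^m(\V_m)$. So \eqref{lapc} follows from \eqref{def:A} and Lemma~\ref{lem:loc}.
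\end{proof}

It remains to prove the two lemmas. The first uses the mixing of $\sY$, and the second the identity \eqref{last}.

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Fix $t$, and condition on $\sZ$ and $(\sY_s)_{s\le t-\tau}$, or on $\sZ$ alone if $t<\tau$. This determines both $K_t$ and the event $\{t<\sH+\tau\}$. By \eqref{mix}, or by stationarity if $t<\tau$, the conditional mean of $e(\sX_t)$ differs from $\bar e(\sZ_t)$ by at most $ne^{-\lambda_N\tau}\bar e(\sZ_t)$. Integrating over $t\le T$, we get
\[
\Bigl|J-E\Bigl[\int_0^{T\wedge(\sH+\tau)}K_t\,dA_t\Bigr]\Bigr|\le ne^{-\lambda_N\tau}E[A_T].
\]
Replacing $\sH+\tau$ by $\sH$ in this integral costs at most $E[A_{\sH+\tau}-A_\sH]\le c\sqrt\tau/n$, by the strong Markov property and \eqref{zk}. Both errors tend to zero by \eqref{tau}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Fix $R\ge1$ and take $N$ so large that $\tau\ge R$. Let $(\cF_t)$ be the usual filtration of $\sX$, and put
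\[
D=\int_\sH^{\sH+R}e(\sX_t)\,dt,\qquad f(x)=\int_0^RE_x[e(\sX_t)]\,dt.
\]
Then $0\le D\le cR$ and $E[D\mid\cF_\sH]=f(\sX_\sH)$. We replace the integral in $J$ by $K_\sH D$, then $D$ by $f(\sX_\sH)$, and finally $f$ by $1$.

\vspace{2mm}
\emph{Step 1.} The integrand of $J$ vanishes before time $\sH$. On $\{\sH\le T\}$, the intervals $[\sH,T\wedge(\sH+\tau)]$ and $[\sH,\sH+R]$ differ only within $[\sH+R,\sH+\tau]\cup[T,T+R]$. Using also the Lipschitz bound on $K$, we obtain
\[
\bigl|J-E[K_\sH D;\,\sH\le T]\bigr|\le\max_{x\in V}\int_R^\tau E_x[e(\sX_t)]\,dt+\int_T^{T+R}E[e(\sX_t)]\,dt+\frac{cR^2}n.
\]
The middle term is at most $cR/n$, because $\sY_t$ is uniform. For the first term, symmetry of $q=q^{G_N\times\Z}$ gives
\[
2q_t(x,x')=2\sum_{x''}q_{t/2}(x,x'')\,q_{t/2}(x',x'')\le q_t(x,x)+q_t(x',x'),
\]
so Lemma~\ref{lem:ret} applies. Hence
\begin{equation}\label{step1}
\limsup_N\bigl|J-E[K_\sH D;\,\sH\le T]\bigr|\le cR^{-\epsilon/2}.
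\end{equation}

\emph{Step 2.} The variable $K_\sH$ depends on the future of $\sZ$, so we must show that the time interval $[\sH,\sH+R]$ reveals little about it. Let $\cM_t=E[\xi e^{-A_T}\mid\cF_t]$, taken right-continuous. Conditioning on $\cF_{\sH+R}$ and on $\cF_\sH$ shows that
\begin{equation}\label{step2}
E\bigl[K_\sH\bigl(D-f(\sX_\sH)\bigr);\,\sH\le T\bigr]=E[\Delta D],
\end{equation}
where
\[
\Delta=\one_{\{\sH\le T\}}\bigl(E[K_\sH\mid\cF_{\sH+R}]-E[K_\sH\mid\cF_\sH]\bigr)=\one_{\{\sH\le T\}}\,e^{A_\sH}(\cM_{\sH+R}-\cM_\sH).
\]
The stationary walk $\sY$ is at a given vertex $y$ with probability $1/n$, and jumps into $y$ at mean rate $w_y/n$. It therefore visits the projection of $V$ during a given interval of length $R$ with probability at most $|V|(1+c_1R)/n$. As $\sY$ is independent of $\sZ$,
\[
P[t-R\le\sH<t\mid\sZ]\le cR/n\qquad\text{for all }t.
\]
By independence again, the martingale $\cM$ is a function of $\sZ$ alone, and so is its quadratic variation $[\cM]$. Moreover $E[[\cM]_\infty]\le1$, since $|\cM|\le1$. Optional stopping and Fubini's theorem give
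\[
E\bigl[(\cM_{\sH+R}-\cM_\sH)^2\bigr]=E\bigl[[\cM]_{\sH+R}-[\cM]_\sH\bigr]=E\Bigl[\int_0^\infty P[t-R\le\sH<t\mid\sZ]\,d[\cM]_t\Bigr]\le\frac{cR}n.
\]
Since $|\Delta|\le e^{A_T}|\cM_{\sH+R}-\cM_\sH|$ and $E[A_T]\le c$, it follows that $\Delta\to0$ in probability. As $|\Delta|\le2$ and $D\le cR$, both sides of \eqref{step2} tend to zero.

\vspace{2mm}
\emph{Step 3.} For $\tx\in\V_m$, bounded convergence together with \eqref{local} and \eqref{last} gives
\[
\lim_Nf(\Phi_m^{-1}(\tx))=1-\int_R^\infty\mathbb E^m_\tx[e_{\V_m}(\sX_t)]\,dt.
\]
Combining this with Steps 1 and 2, we find
\[
\limsup_N\bigl|J-E[K_\sH;\,\sH\le T]\bigr|\le cR^{-\epsilon/2}+\max_m\max_{\tx\in\V_m}\int_R^\infty\mathbb E^m_\tx[e_{\V_m}(\sX_t)]\,dt.
\]
By \eqref{last}, the right-hand side tends to zero as $R\to\infty$.
\end{proof}

\section{An estimate on the number of jumps}\label{sec:jump}

One variance computation controls both the total number of steps and the number of steps taken from a given height.

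\begin{lemma}\label{lem:jump}
Assume \eqref{beta}, and let $T=\alpha n^2$ with $\alpha>0$. Then, in $P$-probability,
\[
\frac{\eta_T}{n^2}\to(1+\beta)\alpha\qquad\text{and}\qquad\frac{L^{z_m}_{\eta_T}-(1+\beta)\sL^{z_m}_T}n\to0,\quad1\le m\le M.
\]
\end{lemma}

\begin{proof}
For $I\subseteq\Z$, let $\eta^I$ count the jumps of $\sX$ up to time $T$ that start in $G_N\times I$, and let $\ell^I=\int_0^T\one_I(\sZ_t)\,dt$. Then
\[
\eta^I-(1+\beta_N)\ell^I=\Bigl(\eta^I-\int_0^T(1+w_{\sY_t})\one_I(\sZ_t)\,dt\Bigr)+\int_0^T(w_{\sY_t}-\beta_N)\one_I(\sZ_t)\,dt.
\]
The walk leaves $(y,z)$ at rate $1+w_y$, so the first term is a compensated counting process at time $T$. Its second moment equals the mean of the compensator, which is at most $cE[\ell^I]$. In the second term, $w_{\sY_t}$ has mean $\beta_N$. By independence and \eqref{mix}, the second moment of this term is at most
\[
2c_1^2\int_0^T\!\!\int_0^\infty e^{-\lambda_Nt}P[\sZ_s\in I,\ \sZ_{s+t}\in I]\,dt\,ds.
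\]
The Markov property at time $s$ now gives
\[
E\bigl[(\eta^I-(1+\beta_N)\ell^I)^2\bigr]\le cE[\ell^I]\Bigl(1+\int_0^\infty e^{-\lambda_Nt}\sup_xP_x[\sZ_t\in I]\,dt\Bigr).
\]
For $I=\Z$ we have $\eta^I=\eta_T$ and $\ell^I=T$, and the bound is $cn^2(1+\lambda_N^{-1})=o(n^4)$ by \ref{A2}. For $I=\{z_m\}$ we have $\eta^I=L^{z_m}_{\eta_T}$ and $\ell^I=\sL^{z_m}_T$, and by \eqref{zk} the bound is at most $cn(1+\lambda_N^{-1/2})=o(n^2)$. Since $\beta_N\to\beta$ and $E[\sL^{z_m}_T]\le cn$, both claims follow.
\end{proof}

\section{Proof of the discrete-time result}\label{sec:d}

\begin{proof}[Proof of Theorem~\ref{thm:d}]
Transience was shown after Lemma~\ref{lem:ret}. With $\V_m$, $V$ and $\theta_m$ as in Section~\ref{sec:c}, define
\begin{align*}
F(k)&=\one_{\{H_V>k\}}\exp\Bigl\{-\sum_m\theta_mL^{z_m}_k/n\Bigr\},\\
\Lambda(a)&=E^W\Bigl[\exp\Bigl\{-\sum_m\bigl(\operatorname{cap}^m(\V_m)+(1+\beta)\theta_m\bigr)L(v_m,a)\Bigr\}\Bigr].
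\end{align*}
The events $\{H_V>\eta_t\}$ and $\{\sH_V>t\}$ coincide. So Lemma~\ref{lem:jump} and \eqref{lapc}, applied with $(1+\beta)\theta_m$ in place of $\theta_m$, give $E[F(\eta_{an^2})]\to\Lambda(a)$ for every $a>0$.

Take $0<a<\alpha/(1+\beta)<a'$. By Lemma~\ref{lem:jump}, $\eta_{an^2}\le k_N\le\eta_{a'n^2}$ with probability tending to one. As $F$ is non-increasing with values in $[0,1]$,
\[
\Lambda(a')\le\liminf_NE[F(k_N)]\le\limsup_NE[F(k_N)]\le\Lambda(a).
\]
The function $\Lambda$ is continuous, so $E[F(k_N)]\to\Lambda(\alpha/(1+\beta))$. By \eqref{def:pic} and \eqref{def:int}, this says that
\[
E\Bigl[\prod_m\one\{\omega^{m,N}_{k_N}=1\text{ on }\V_m\}\,e^{-\theta_mL^{z_m}_{k_N}/n}\Bigr]\longrightarrow\mathbb E\Bigl[\prod_m\one\{\omega_m=1\text{ on }\V_m\}\,e^{-\theta_mU_m}\Bigr],
\]
where $\mathbb E$ refers to the limit law in the theorem. By inclusion--exclusion, the same holds when any pattern of zeros and ones is prescribed on the sets $\V_m$. For each pattern, the continuity theorem for Laplace transforms gives weak convergence of the corresponding finite measures on $\mathbb R_+^M$. Since the finite sets $\V_m$ are arbitrary, this is the asserted convergence in law.
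\end{proof}

\section{An example}\label{sec:ex}

Hypotheses \ref{A1}--\ref{A10} are verified for boxes, Sierpinski graphs and trees in \cite[Section 8]{W10}. Our proof used \ref{A6}--\ref{A10} only through \eqref{ret}, and it can be quicker to check that estimate directly. By \eqref{zk} and \eqref{tau}, it holds whenever
\begin{equation}\label{diag}
q^{G_N}_t(y,y)\le c\bigl(t^{-(1+\epsilon)/2}+1/n\bigr)\qquad\text{for all }y\in G_N\text{ and }t\ge1.
\end{equation}
Theorem~\ref{thm:d} thus remains true with \eqref{diag} in place of \ref{A6}--\ref{A10}.

For instance, let $G_N=\{0,\dots,N-1\}^d$, $d\ge2$, with weight $1/2$ on nearest-neighbor edges. Then \ref{A1} holds, and \eqref{beta} holds with $\beta=d$. The coordinates of $\sY$ are independent. For each of them, minus the generator has eigenvalues $1-\cos(\pi j/N)\ge2j^2/N^2$, $0\le j<N$, with orthonormal eigenvectors whose entries are bounded by $\sqrt{2/N}$. Hence $\lambda_N\ge2/N^2$ and $q^{G_N}_t(y,y)\le(1/N+c/\sqrt t)^d$, which give \ref{A2} and \eqref{diag}.

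Suppose that the points $x_m$ satisfy \ref{A3} and \ref{A4}, that the first $d_m$ coordinates of $y_m$ stay at fixed distances from $\{0,N-1\}$, and that for the other coordinates this distance diverges. Then \ref{A5} holds with $\G_m=\Z_+^{d_m}\times\Z^{d-d_m}$. This recovers the result of \cite{W10} for boxes without the sets $C_m$ and the graphs $\hat\G_m$.

\begin{thebibliography}{99}

\bibitem{A89} D.~Aldous. \emph{Probability Approximations via the Poisson Clumping Heuristic}. Springer, New York, 1989.

\bibitem{B11} D.~Belius. Cover times in the discrete cylinder. arXiv:1103.2079.

\bibitem{B78} T.~C.~Brown. A martingale approach to the Poisson convergence of simple point processes. \emph{Ann. Probab.} 6 (1978), 615--628.

\bibitem{B81} T.~C.~Brown. Compensators and Cox convergence. \emph{Math. Proc. Cambridge Philos. Soc.} 90 (1981).

\bibitem{D24} S.~Dereich. Traces left by random walks on large random graphs: local limits. arXiv:2403.14787.

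\bibitem{FP99} P.~J.~Fitzsimmons and J.~Pitman. Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process. \emph{Stochastic Process. Appl.} 79 (1999), 117--134.

\bibitem{LL10} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{S09} A.-S.~Sznitman. Random walks on discrete cylinders and random interlacements. \emph{Probab. Theory Related Fields} 145 (2009), 143--174.

\bibitem{S09b} A.-S.~Sznitman. On the domination of random walk on a discrete cylinder by random interlacements. \emph{Electron. J. Probab.} 14 (2009), 1670--1704.

\bibitem{S10} A.-S.~Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010), 2039--2087.

\bibitem{T09} A.~Teixeira. Interlacement percolation on transient weighted graphs. \emph{Electron. J. Probab.} 14 (2009), 1604--1627.

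\bibitem{W08} D.~Windisch. Random walk on a discrete torus and random interlacements. \emph{Electron. Commun. Probab.} 13 (2008), 140--150.

\bibitem{W10} D.~Windisch. Random walks on discrete cylinders with large bases and random interlacements. \emph{Ann. Probab.} 38 (2010), 841--895. arXiv:0907.1627.

\end{thebibliography}

\end{document}
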